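\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}_\gamma(\eps,\beta)}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\enspace}

\title{Minimax inference for the branching margin near criticality:\\ a phase transition caused by quiet periods}
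\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the distance $\eps\asymp1-\rho$ of a stationary Hawkes process from criticality can be estimated when $\eps$ may tend to zero. The kernel is an unknown completely monotone function whose tail is bounded by a power law of exponent $\gamma$, the record has length $T$, and the mean event rate is of order $\beta\ge1$. There are two phases, separated by the size of $\theta=\beta\eps^{2-1/\gamma}$. In the dense phase the minimax rate is $(\eps^2/T)^{\gamma/(2\gamma+1)}$. The intermittent phase contains the scaling that leads to rough volatility. There the rate is $(\beta T)^{-1/2}+(\eps^3/T)^{\gamma/(2\gamma+1)}$, up to a logarithmic factor in the second term. The gain comes from periods in which the intensity falls to the order of the baseline. It restores the parametric rate close to criticality, and it can be destroyed by multiplying the event rate by a logarithm. One likelihood estimator, which uses none of $\gamma$, $\eps$ and $\beta$, attains both rates up to logarithms. It also gives a lower confidence bound for $\rho$ that needs no tail assumption. The main tool is an anti-concentration inequality for linear statistics of a Hawkes process that is uniform up to criticality.
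\end{abstract}

\section{Introduction}\label{sec:intro}

A linear Hawkes process \cite{Hawkes,HO} is a point process $N$ with conditional intensity
\begin{equation}\label{eq:hawkes}
\lambda(t)=\mu+\int_{(-\infty,t)}\phi(t-s)\,N(\dd s),\qquad \mu>0,\quad\phi\ge0 .
\end{equation}
Each event has on average $\rho=\int\phi$ direct offspring, and stability is lost at $\rho=1$. Fits of power-law kernels to financial data have put $\rho$ very close to one \cite{HBB}, and this finding has been contested \cite{FS}. Nearly critical processes with such kernels are also a standard microscopic explanation of rough volatility \cite{JR}. In both settings the object of interest is a small number, the \emph{branching margin} $1-\rho$. One wants to know how well it can be measured, relative to its own size, when the kernel is unknown.

Herrera-Mar\'in \cite{HM1} solved this problem for $\rho$ bounded away from one. For completely monotone kernels with tail $\int_t^\infty\phi=O(t^{-\gamma})$, the minimax rate is $T^{-\gamma/(2\gamma+1)}$, because very slow excitation can imitate immigration. The near-critical case is posed as an open problem in \cite[Section~7]{HM1}, with two specific questions. Does a nearly critical process spend a non-vanishing fraction of its time at low intensity? If so, do those periods reveal the margin? We answer both questions and find the minimax rate.

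\parhead{Main result.} Let the margin be of order $\eps$ and the mean intensity of order $\beta\ge1$. Put
\begin{equation}\label{eq:scales}
\tau=\eps^{-1/\gamma},\qquad \theta=\beta\eps^2\tau .
\end{equation}
For a power-law kernel, $\tau$ is the lifetime of a large cluster and $\theta$ is the order of the number of large clusters alive at a given time. The scaling of Jaisson and Rosenbaum \cite{JR} corresponds to $\gamma>1/2$ and $\theta\asymp1$. Theorem~\ref{thm:main} shows that the minimax error for $\rho$ is of order
\[
\begin{cases}
\Big(\dfrac{\eps^2}{T}\Big)^{\gamma/(2\gamma+1)}&\text{if $\gamma<1/2$, or $\gamma>1/2$ and $\theta\ge K_0\log(1/\eps)$ \quad(dense phase)},\\[3mm]
\dfrac1{\sqrt{\beta T}}+\Big(\dfrac{\eps^3}{T}\Big)^{\gamma/(2\gamma+1)}&\text{if $\gamma>1/2$ and $\theta=O(1)$ \quad(intermittent phase)}.
\end{cases}
\]
Here $K_0$ is a constant. The bounds match up to constants, except that the upper bound for the $\eps^3$ term carries a factor of at most $(\log T)^{4/3}$. The boundary case $\gamma=1/2$ is also treated. We assume only that $T/\tau$ and $\beta\eps^2T$ exceed a power of $\log T$.

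Two consequences stand out. At a fixed event rate and for $\gamma>1/2$, the root-$T$ rate, which is unattainable at fixed $\rho$, returns once the process is close enough to criticality (Corollary~\ref{cor:fixed}). And the risk is not monotone in the number of events: multiplying the event rate by a logarithm can make the problem polynomially harder (Corollary~\ref{cor:rough}).

\parhead{Quiet periods.} The margin equals $\mu/\lb$, where $\lb$ is the mean intensity, so the real task is to estimate $\mu$. The noise in the counts at time $t$ has variance proportional to $\lambda(t)$. In the intermittent phase, $\lambda(t)$ is of order $\mu\asymp\eps\beta$ during a positive fraction of the time (Proposition~\ref{prop:quiet}). The noise variance is then reduced by a factor $\eps$, which turns $\eps^2$ into $\eps^3$.

To use this, one must show that no other kernel can disguise a larger baseline \emph{during the quiet periods}. These periods are selected by the past of the process, which is also the regressor, and the intensity is far from Gaussian. We obtain the required statement from a pointwise inequality for the characteristic functional of a cluster (Lemmas~\ref{lem:phase} and~\ref{lem:block}). It holds for every competing kernel and uses no mixing. The estimator is then simple: take the largest baseline that the likelihood does not reject, and divide it by the observed event rate.

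\parhead{Relation to the literature.} The closest work is \cite{HM1}. We take from it the kernel class, the two-point construction that moves slow mass into the baseline, the coupling of the unobserved past, and variance bounds for block dispersion, an estimator going back to \cite{HB}. The constant in its fixed-$\rho$ lower bound already contains $(1-\rho)^3$. Our results show that this power is correct in the intermittent phase and too large by one in the dense phase. That paper also conjectures that a sieve likelihood estimator is minimax up to logarithms. We prove such a statement for a different likelihood estimator, uniformly near criticality.

The companion paper \cite{HM2} treats a known kernel shape, mainly on windows $T\asymp\tau$. It proves a lower bound of order $(\beta T)^{-1/2}$ for processes started empty, so the relative margin cannot be learned on such windows. It also proves that $\mu$ can be learned from the time spent near zero. That argument uses the atom at zero of the rough limit, found in \cite{FGW,BJ}. Here the kernel is unknown, the record is stationary and longer than $\tau$, and no scaling limit is used. Estimation of the immigration mean of a critical branching process goes back at least to \cite{WW}. Efficiency theory for smooth functionals of a fixed Hawkes process is developed in \cite{DR}.

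Several general ideas are borrowed. Reporting the extreme value of a semicontinuous functional over a confidence set is Donoho's one-sided inference \cite{Donoho}. The likelihood argument follows \cite{vdG}, and the small entropy of completely monotone functions is known \cite{GLW}. Bounding concentration through characteristic functions is classical \cite{Esseen}. Summing conditional small-ball bounds over blocks is the method of \cite{SMTJR}.

\parhead{Organisation.} Section~\ref{sec:setting} fixes the model and the risk. Section~\ref{sec:main} contains the results and Section~\ref{sec:proofs} their proofs. Section~\ref{sec:discussion} lists what remains open.

\section{Setting}\label{sec:setting}

\subsection{Stationary Hawkes processes and their clusters}

Throughout, the true kernel is completely monotone:
\[
\phi(t)=\int_{(0,\infty)}re^{-rt}\,\nu(\dd r),\qquad \rho=\nu((0,\infty))<1,\qquad \phi(0)<\infty .
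\]
We use the following standard facts \cite{BM,DVJ,Hawkes,HO}. Equation~\eqref{eq:hawkes} has a unique stationary solution with finite mean intensity, and that intensity is $\lb=\mu/(1-\rho)$. Its spectral density is $f(\omega)=\lb/|1-\widehat\phi(\omega)|^2\le f(0)$. For $w\in L^1\cap L^2$,
\begin{equation}\label{eq:var}
\Var\int w\,\dd N=\frac1{2\pi}\int|\widehat w|^2f\,\dd\omega\le\frac{\lb}{(1-\rho)^2}\int w^2 .
\end{equation}

The process is a superposition of independent clusters, started by Poisson immigrants of rate $\mu$. Let $\cK\subset[0,\infty)$ be the cluster of an immigrant at $0$, the immigrant included. Its size has the Borel law, and $\mu\E|\cK|^2=f(0)$. For $\rho\ge1/2$, Stirling's formula gives $\PP(|\cK|=j)\le j^{-3/2}e^{-j(1-\rho)^2/2}$, so
\begin{equation}\label{eq:fourth}
\E|\cK|^4\le C(1-\rho)^{-7}.
\end{equation}
Let $\cF_s$ be the history up to time $s$. Given $\cF_s$, the points after $s$ form a Hawkes process with kernel $\phi$, started empty, with immigration rate $t\mapsto\mu+\int_{(-\infty,s]}\phi(t-v)N(\dd v)$.

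We write $*$ for convolution on $(0,\infty)$ and put
\[
\bar\Phi(t)=\int_t^\infty\phi,\qquad \Xi(L)=\frac1L\int_0^L\bar\Phi,\qquad G(L)=\int_0^L(1-\rho+\bar\Phi)=L\{1-\rho+\Xi(L)\}.
\]
Thus $\Xi(L)$ measures the branching mass that is slower than $L$.

\subsection{The class}

\begin{definition}\label{def:class}
Fix $\gamma\in(0,1)$ and $A\ge1$. For $0<\eps\le1/4$ and $\beta\ge1$, the class $\Cl$ consists of the pairs $(\mu,\nu)$ such that
\[
\tfrac12\eps\le1-\rho\le2\eps,\qquad \tfrac12\beta\le\lb\le2\beta,\qquad \phi(0)\le A,\qquad \nu((0,r])\le Ar^\gamma\quad(r>0).
\]
\end{definition}

This is the power-law class of \cite{HM1}, localised at a given margin and event rate. Only an upper envelope is imposed, so lighter tails are allowed. For $A\ge2$ the Omori kernels $\rho\gamma(1+t)^{-1-\gamma}$ satisfy the last two conditions. Since $\bar\Phi(t)=\int e^{-rt}\nu(\dd r)\le At^{-\gamma}$, every member satisfies
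\begin{equation}\label{eq:Xi}
\Xi(L)\le A_1L^{-\gamma},\qquad A_1=A/(1-\gamma).
\end{equation}

\subsection{Observation scheme and risk}

The data are the points of the stationary process in $(0,T]$. Their number is $N_T$, and earlier points are not seen. Fix $\alpha\in(0,1/4]$ and define
\[
\cR_T=\inf\Big\{x>0:\ \text{some estimator $\check\rho$ has }\sup_{\Cl}\PP(|\check\rho-\rho|>x)\le\alpha\Big\}.
\]
This is the smallest half-length of an honest fixed-length confidence interval for $\rho$. By Markov's inequality, the minimax mean absolute error is at least $\alpha\cR_T$.

The parameters $\eps$ and $\beta$ may depend on $T$. With $\tau$ and $\theta$ as in~\eqref{eq:scales} and $n=T/\tau$, we assume
\begin{equation}\label{eq:R}
\beta\le T,\qquad \min\{n,\ \beta\eps^2T\}\ge(\log T)^k,\qquad
k=\begin{cases}4+1/\gamma,&\gamma\le1/2,\\ 8\gamma/(2\gamma-1),&\gamma>1/2.\end{cases}
\end{equation}
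We will often use the identities
\begin{equation}\label{eq:ident}
(\beta T)^{-1/2}=\eps\,(n\theta)^{-1/2},\qquad (\eps^2/T)^{\gamma/(2\gamma+1)}=\eps\,n^{-\gamma/(2\gamma+1)} .
\end{equation}
They show that~\eqref{eq:R} is, up to logarithms, the condition for the rates to be smaller than the margin itself. Unless stated otherwise, constants depend only on $\gamma$, $A$, $\alpha$ and the constant $K$ below. We set $\Lambda_T=(\log T)^4$.

\section{Main result}\label{sec:main}

\begin{theorem}[Minimax rate near criticality]\label{thm:main}
Let $K\ge1$. There are constants $K_0\ge1$, $T_0$ and $c,C>0$ such that the following holds whenever $T\ge T_0$ and~\eqref{eq:R} is satisfied.
\begin{enumerate}
\item[(a)] \emph{Dense phase.} Suppose that $\gamma<1/2$, or that $\gamma>1/2$ and $\theta\ge K_0\log(1/\eps)$, or that $\gamma=1/2$ and $\theta\ge K_0\log^2(1/\eps)$. Then
\[
c\Big(\frac{\eps^2}{T}\Big)^{\gamma/(2\gamma+1)}\le\cR_T\le C\Big(\frac{\eps^2}{T}\Big)^{\gamma/(2\gamma+1)} .
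\]
\item[(b)] \emph{Intermittent phase.} Suppose that $\gamma>1/2$ and $\theta\le K$. Then
\[
c\Big\{\frac1{\sqrt{\beta T}}+\Big(\frac{\eps^3}{T}\Big)^{\gamma/(2\gamma+1)}\Big\}\le\cR_T\le
C\Big\{\frac1{\sqrt{\beta T}}+\Big(\frac{\eps^3\Lambda_T}{T}\Big)^{\gamma/(2\gamma+1)}\Big\}.
\]
\item[(c)] If $\gamma=1/2$ and $\theta\le K$, the bounds in (b) hold with $c$ replaced by $c(\log T)^{-1/2}$ and $C$ by $C(\log T)^2$.
\end{enumerate}
\end{theorem}

For fixed $\eps$ and $\beta$, both formulas give the rate of \cite{HM1}. The next two corollaries follow by substitution.

\begin{corollary}[Fixed event rate]\label{cor:fixed}
Let $\beta=1$ and $\eps=T^{-s}$ with $0<s<\min\{\gamma,1/2\}$. Then $\cR_T=T^{-e(s)+o(1)}$, where
\[
e(s)=\frac{(1+2s)\gamma}{2\gamma+1}\quad\text{if }\gamma<\tfrac12,\qquad
e(s)=\min\Big\{\frac12,\ \frac{(1+3s)\gamma}{2\gamma+1}\Big\}\quad\text{if }\gamma\ge\tfrac12 .
\]
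If $\gamma>1/2$ and $s>1/(6\gamma)$, then $\cR_T\asymp T^{-1/2}$.
\end{corollary}

Here $e(s)>s$, and $e(s)-s\to0$ as $s\uparrow\min\{\gamma,1/2\}$. So margins down to the scale $T^{-\min\{\gamma,1/2\}}$ can be measured with polynomially small relative error.

\begin{corollary}[Rough scaling]\label{cor:rough}
Let $\gamma>1/2$ and $(\log T)^k\le n\le(\eps\Lambda_T)^{-2\gamma}$. Then
\[
\cR_T/\eps\asymp n^{-1/2}\quad\text{if }\theta=1,\qquad\qquad \cR_T/\eps\asymp n^{-\gamma/(2\gamma+1)}\quad\text{if }\theta=K_0\log(1/\eps).
\]
\end{corollary}

The two classes in Corollary~\ref{cor:rough} contain the same kernels, and hence the same normalised spectra $f/\lb$. They differ only by a logarithmic factor in the event rate. In the first class, not knowing the kernel costs nothing in rate: the lower bound $(\beta T)^{-1/2}$ is proved below inside a model with a known kernel shape.

\parhead{Quiet periods.} The next result answers the first of the two questions from \cite{HM1}.

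\begin{proposition}\label{prop:quiet}
Every member of $\Cl$ satisfies $\E e^{-\lambda(0)/\mu}\ge e^{-C(1+\theta)}$, with $C$ depending only on $\gamma$ and $A$.
\end{proposition}

Put $Q=C(1+\theta)$. It follows that $\PP\{\lambda(0)\le(Q+1)\mu\}\ge e^{-Q}/2$. For bounded $\theta$, the intensity therefore stays within a constant factor of its floor for a non-vanishing expected fraction of the time. It also follows that $\E[\mu/\lambda(0)]\ge e^{-Q}$. This is the stationary boundary-information coefficient whose order is asked for in \cite{HM2}.

\parhead{An adaptive likelihood estimator.} Let $\mathcal M_T$ be the set of Laplace transforms of measures on $[0,\infty)$ with mass at most $T^2$. For $\vartheta=(g,\psi)\in\mathcal M_T^2$ put
\[
\lambda^\vartheta(t)=g(t)+\int_{(0,t)}\psi(t-s)\,N(\dd s),\qquad
\ell(\lambda^\vartheta)=\int_{(0,T]}\log\lambda^\vartheta\,\dd N-\int_0^T\lambda^\vartheta\,\dd t .
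\]
The function $g$ stands for the baseline plus the excitation from the unobserved past, which is itself completely monotone. Define
\begin{equation}\label{eq:est}
\widehat\Theta=\Big\{\vartheta:\ \ell(\lambda^\vartheta)\ge\max_{\vartheta'}\ell(\lambda^{\vartheta'})-\Lambda_T\Big\},\qquad
\hat\mu=\max_{(g,\psi)\in\widehat\Theta}g(T),\qquad
\hat\rho=1-\frac{T\hat\mu}{N_T},
\end{equation}
with $\hat\rho=0$ if $N_T=0$. The set $\mathcal M_T$ is compact and metrisable for locally uniform convergence on $(0,\infty)$, and the likelihood is continuous on $\mathcal M_T^2$. Hence the maxima exist and are measurable. Since $\ell$ is concave in $\vartheta$, both maximisations are convex problems.

\begin{theorem}[Adaptation]\label{thm:adapt}
Under the assumptions of Theorem~\ref{thm:main}, the following holds with probability at least $1-\alpha$ at every member of $\Cl$. In case (a),
\[
|\hat\rho-\rho|\le C(\eps^2\Lambda_T/T)^{\gamma/(2\gamma+1)} .
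\]
In cases (b) and (c), $|\hat\rho-\rho|$ is at most the upper bound stated there.
\end{theorem}

Some logarithmic price for adaptation to $\gamma$ is known to be necessary, in mean absolute error, already at fixed $\rho$ \cite[Theorem~3.14]{HM1}. Theorem~\ref{thm:adapt} comes from the following inequality, which assumes no envelope.

\begin{theorem}[Oracle inequality]\label{thm:oracle}
Let $K\ge1$. There are $C$ and $T_0$, depending only on $\alpha$ and $K$, with the following properties. Let $T\ge T_0$, and let $(\mu,\nu)$ be any pair with $\rho<1$, $\lb\le2T$ and $\phi(0)\le T^2$.
\begin{enumerate}
\item[(a)] We have $\PP(\hat\mu\ge\mu)\ge1-5/T$ and
\[
\PP\big\{\rho\ge\hat\rho-(\alpha N_T)^{-1/2}\big\}\ge1-\alpha-5/T .
\]
\item[(b)] Let $z>0$ and $Q\ge1$ satisfy $\E e^{-z\lambda(0)}\ge e^{-Q}$, and put $T_*=e^{-CQ}T/\Lambda_T$. If $0<L\le T_*$ and $\Xi(L)\le K(1-\rho)$, then with probability at least $1-\alpha$,
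\begin{equation}\label{eq:oracle}
0\le\hat\mu-\mu\le C\lb\,\Xi(L)+\Big(1+\sqrt{\mu(1-\rho)L}\Big)\Big(\frac1{\sqrt{zT_*}}+\frac1{T_*}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) lets the data certify closeness to criticality, whatever the tail of the kernel. In part (b) the noise level is $1/z$, a value to which the intensity regularly descends, and not the mean intensity.

\begin{remark}[Location of the transition]
Let $\gamma>1/2$, and let $\eps$ and $1/n$ be fixed negative powers of $T$. Inequality~\eqref{eq:master} below keeps track of $\theta$. It shows that the upper bound in Theorem~\ref{thm:main}(b) persists up to a factor $T^{o(1)}$ as long as $\theta=o(\log T)$. The dense rate holds from $\theta=K_0\log(1/\eps)$ on. So the exponent changes at $\theta\asymp\log T$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Cluster functionals and quiet periods}

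Let $\zeta$ be a complex Borel function on $(0,\infty)$ with $|\zeta|\le1$. Put $\chi(s)=\E\prod_{y\in\cK,\,y<s}\zeta(s-y)$. Conditioning on the first generation gives
\begin{equation}\label{eq:chi}
\chi=\zeta\,\exp\{-\phi*(1-\chi)\},\qquad|\chi|\le1 .
\end{equation}
For a process started empty at time $0$ with deterministic immigration rate $g$, the exponential formula for Poisson processes gives
\begin{equation}\label{eq:pgf}
\E\prod_{x\in N,\ x<t}\zeta(t-x)=\exp\{-g*(1-\chi)(t)\}.
\end{equation}
For $\zeta=e^{-z\phi}$ we write $u_z=1-\chi\in[0,1)$. In the stationary case the same formula yields
\begin{equation}\label{eq:lap}
-\log\E e^{-z\lambda(0)}=\mu\Big(z+\int_0^\infty u_z\Big)\le z\lb ,
\end{equation}
where the inequality is Jensen's. In particular $u_z$ is integrable.

\begin{proof}[Proof of Proposition~\ref{prop:quiet}]
Write $u=u_z$ and $V(S)=z+\int_0^Su$. By~\eqref{eq:chi},
\[
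u+\tfrac12u^2\le-\log(1-u)=z\phi+\phi*u .
\]
Integration over $(l,\infty)$ gives
\[
\int_l^\infty\{(1-\rho)u+\tfrac12u^2\}\le z\bar\Phi(l)+\int_0^lu(s)\bar\Phi(l-s)\,\dd s .
\]
Averaging over $l\in[S/2,S]$, we obtain
\begin{equation}\label{eq:dyadic}
\int_S^\infty\{(1-\rho)u+\tfrac12u^2\}\le2\,\Xi(S)V(S).
\end{equation}
By Cauchy--Schwarz, $V(2S)-V(S)\le2\sqrt{S\,\Xi(S)V(S)}$. With~\eqref{eq:Xi} this implies
\[
\sqrt{V(2S)}\le\sqrt{V(S)}+\sqrt{A_1S^{1-\gamma}} .
\]
Sum over $S=2^{-j}\tau$, $j\ge1$, and use $V(0+)=z$. The result is $V(\tau)\le C(z+\tau^{1-\gamma})$.

Since $\Xi(\tau)\le A_1\eps\le2A_1(1-\rho)$, inequality~\eqref{eq:dyadic} also gives $\int_\tau^\infty u\le4A_1V(\tau)$. Hence $z+\int_0^\infty u\le C(z+\tau^{1-\gamma})$. Take $z=1/\mu$ in~\eqref{eq:lap} and note that $\mu\tau^{1-\gamma}\le4\beta\eps^2\tau=4\theta$.
\end{proof}

\subsection{Anti-concentration on quiet periods}

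The first lemma says that the imaginary part of a solution of~\eqref{eq:chi} is controlled by its real part. The elementary bound $b^2\le2a$ would give the statement with $L$ in place of $G(L)$. In our applications $G(L)\asymp\eps L$, and this factor $\eps$ is essential.

\begin{lemma}\label{lem:phase}
Let $\chi=1-a+ib$ satisfy~\eqref{eq:chi} on $(0,L]$, with $a$ and $b$ real, and let $I=\int_0^La$. Then
\[
\int_0^{L/2}|b|\le8I+3\sqrt{G(L)\,I}.
\]
\end{lemma}

\begin{proof}
We have $a\ge0$. Put $w=\phi*a$ and $w_0=w/(1+w)$. By~\eqref{eq:chi}, $|\chi|\le e^{-w}\le1-w_0$. Also
\[
b^2=(|\chi|-\mathrm{Re}\,\chi)(|\chi|+\mathrm{Re}\,\chi)\le2(|\chi|-\mathrm{Re}\,\chi).
\]
Therefore $a\ge w_0+b^2/2$.

Let $x_0=G(L)/L$, $F(x)=\log(1+x/x_0)$ and $y=b^2/\{2(x_0+w)\}$. The function $F$ is increasing and concave, with $F(0)=0$. We use three inequalities:
\[
F(a)\ge F(w_0)+\log(1+y),\qquad
F(w)-F(w_0)\le\frac{w\,w_0}{x_0+w_0}\le w,\qquad
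\phi*F(a)\le F(w).
\]
The first follows from $a\ge w_0+b^2/2$ and $w_0\le w$. The second follows from concavity and $w-w_0=ww_0$. The third is Jensen's inequality for a sub-probability measure. Together they give
\[
\log(1+y)\le F(a)-\phi*F(a)+w .
\]
For $l\le L$ we have $\int_0^lw\le I$, so
\[
\int_0^l\log(1+y)\le\int_0^lF(a(s))\{1-\rho+\bar\Phi(l-s)\}\,\dd s+I .
\]
Average over $l\in[L/2,L]$ and use $F(a)\le a/x_0$. This gives
\[
\int_0^{L/2}\log(1+y)\le\frac{2G(L)}{L}\cdot\frac I{x_0}+I=3I,
\qquad\text{hence}\qquad\int_0^{L/2}\min\{y,1\}\le\tfrac92I .
\]
The part of $(0,L/2]$ where $y>1$ has measure at most $9I/2$, and $|b|\le1$ there. On the remaining part, $|b|=\sqrt{2y(x_0+w)}$. By Cauchy--Schwarz its integral is at most $\sqrt{9I\{G(L)+I\}}$. Adding the two bounds proves the lemma.
\end{proof}

The second lemma shows that a competing intensity with too large a baseline must differ from the true one at quiet times. Nothing is required of the competing kernel beyond boundedness. We write $|B|$ for the Lebesgue measure of a set $B$.

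\begin{lemma}\label{lem:block}
Let $g,\tilde g,\tilde\phi$ be bounded non-negative Borel functions on $(0,L]$. Let $N$ be a Hawkes process started empty at $0$, with immigration rate $g$, kernel $\phi$ and intensity $\lambda$. Put
\[
\tilde\lambda(t)=\tilde g(t)+\int_{(0,t)}\tilde\phi(t-s)\,N(\dd s),\qquad D=\tilde\lambda-\lambda .
\]
Suppose that, for some $\mu,z,\delta>0$ and $K,Q\ge1$,
\[
g\ge\mu,\qquad\int_0^Lg\le K\mu L,\qquad\mu\Big(z+\int_0^Lu_z\Big)\le Q,\qquad
\tilde g\ge\mu+\delta,\qquad\int_0^L(g-\mu)\le\frac{\delta L}{10}.
\]
Put $p=e^{-20KQ}$ and $d=\delta\big/\big\{1000K^2Q\big(1+\sqrt{\mu G(L)}\big)\big\}$. Then
\[
\E\,\big|\{t\le L:\ \lambda(t)\le23KQ/z,\ |D(t)|>d\}\big|\ \ge\ pL/320 .
\]
\end{lemma}

\begin{proof}
For $0\le\kappa\le1/d$, let $\chi_\kappa=1-a_\kappa+ib_\kappa$ be the cluster functional of $\zeta=\exp\{-z\phi+i\kappa(\tilde\phi-\phi)\}$. By~\eqref{eq:pgf},
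\begin{equation}\label{eq:cf}
E_t(\kappa):=\E e^{-z\lambda(t)+i\kappa D(t)}
=\exp\Big[-zg(t)-g*a_\kappa(t)+i\big\{\kappa(\tilde g-g)(t)+g*b_\kappa(t)\big\}\Big].
\end{equation}
The exponent is continuous in $\kappa$, by dominated convergence, and it is real at $\kappa=0$.

\emph{Step 1: most times can be quiet.} Since $a_0=u_z$,
\[
\int_0^L-\log E_t(0)\,\dd t\le\Big(z+\int_0^Lu_z\Big)\int_0^Lg\le KQL .
\]
So the set $U=\{t\le L:E_t(0)\ge p\}$ has measure at least $0.95L$. Let
\[
B=\big\{t\in U:\ \E\big[e^{-z\lambda(t)};\,|D(t)|>d\big]\le p/8\big\}.
\]

\emph{Step 2: consequences of concentration.} For $t\in B$ and $0\le\kappa\le1/d$,
\[
\mathrm{Re}\,E_t(\kappa)\ge\tfrac78p\cos1-\tfrac18p\ge p/3 .
\]
Hence $|E_t(\kappa)|\ge p/3$. Moreover the imaginary part of the exponent in~\eqref{eq:cf} is continuous in $\kappa$ and starts at zero, so it cannot leave $(-\pi/2,\pi/2)$. Write $a,b$ for $a_{1/d},b_{1/d}$, and recall that $g\ge\mu$. For $t\in B$ we get
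\begin{equation}\label{eq:two}
\mu\int_0^ta\le\log(3/p)\le22KQ,\qquad \frac{(\tilde g-g)(t)}d\le\frac\pi2+g*|b|(t).
\end{equation}

\emph{Step 3: $|B|<0.9L$.} Suppose not, and choose $t^*\in B$ with $t^*\ge0.8L$. Apply Lemma~\ref{lem:phase} on $(0,t^*]$. By the first bound in~\eqref{eq:two} and $G(t^*)\le G(L)$,
\[
\mu\int_0^{0.4L}|b|\le176KQ\big(1+\sqrt{\mu G(L)}\big).
\]
The set $B'=B\cap(0,0.4L]$ has measure at least $0.3L$. Therefore
\[
\int_{B'}(\tilde g-g)\ge0.3\delta L-\int_0^L(g-\mu)\ge0.2\delta L .
\]
Integrating the second bound in~\eqref{eq:two} over $B'$ gives
\[
\frac{0.2\,\delta L}d\le0.2\pi L+\int_0^Lg\cdot\int_0^{0.4L}|b|\le177K^2QL\big(1+\sqrt{\mu G(L)}\big).
\]
This contradicts the definition of $d$.

\emph{Step 4: conclusion.} We now have $|U\setminus B|\ge L/20$. For $t\in U\setminus B$,
\[
\PP\{\lambda(t)\le23KQ/z,\ |D(t)|>d\}\ge p/8-e^{-23KQ}\ge p/16 .
\]
Fubini's theorem finishes the proof.
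\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

\begin{lemma}[Upper brackets]\label{lem:bracket}
For large $T$ there is a family $\mathcal B_T$ of bounded non-negative Borel functions on $(0,T]$, with $\log\#\mathcal B_T=O(\log^3T)$, that has the following property. For each $g\in\mathcal M_T$, some $\tilde g\in\mathcal B_T$ satisfies $\tilde g\ge g$ and $\int_0^T(\tilde g-g)\le T^{-4}$.
\end{lemma}

\begin{proof}
Let $g(t)=\int e^{-rt}\varpi(\dd r)$. On $(0,T^{-7}]$ take $\tilde g=T^2$. Cover the rest of $(0,T]$ by $O(\log T)$ intervals $(t,3t/2]$. On each of them,
\[
g(t(1+x))=\sum_{j\ge0}c_jx^j\quad(0<x\le\tfrac12),\qquad|c_j|=\int\frac{(rt)^j}{j!}e^{-rt}\,\varpi(\dd r)\le T^2 .
\]
Keep $O(\log T)$ terms and round each coefficient to a multiple of $T^{-7}$. The uniform error is then at most $T^{-6}$. Add $T^{-6}$ to obtain $\tilde g$. The integral of $\tilde g-g$ is at most $3T^{-5}$. The function $\tilde g$ is described by $O(\log^2T)$ coefficients, each taking $O(T^9)$ values.
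\end{proof}

\parhead{The likelihood set.} For $(\tilde g,\tilde\phi)\in\mathcal B_T^2$, define $\tilde\lambda$ on $(0,T]$ as in Lemma~\ref{lem:block}, and let
\[
\mathcal H(\tilde\lambda)=\int_0^T\big(\sqrt{\tilde\lambda}-\sqrt\lambda\big)^2\,\dd t .
\]
The variable $\exp\frac12\{\ell(\tilde\lambda)-\ell(\lambda)+\mathcal H(\tilde\lambda)\}$ is the terminal value of the stochastic exponential of $\int\{(\tilde\lambda/\lambda)^{1/2}-1\}(\dd N-\lambda\,\dd t)$. This exponential is a non-negative local martingale, so the variable has mean at most one. By a union bound and Lemma~\ref{lem:bracket}, with probability at least $1-1/T$,
\begin{equation}\label{eq:lr}
\ell(\tilde\lambda)\le\ell(\lambda)+\tfrac12\Lambda_T-\mathcal H(\tilde\lambda)\qquad\text{for all pairs in }\mathcal B_T^2 .
\end{equation}

On $(0,T]$ the true intensity equals $\lambda^{(g_0,\phi)}$, where $g_0(t)=\mu+\int_{(-\infty,0]}\phi(t-s)N(\dd s)$. The function $g_0$ is completely monotone and $\E g_0(0)=\lb$. Let $\Omega$ be the event on which~\eqref{eq:lr} holds, $g_0(0)\le T^2$ and $N_T\le T^3$. By Markov's inequality, $\PP(\Omega)\ge1-5/T$.

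Work on $\Omega$. Take $\vartheta\in\mathcal M_T^2$, and let $\tilde\lambda$ be built from the brackets of its two components. Then $\tilde\lambda\ge\lambda^\vartheta$ and $\int_0^T(\tilde\lambda-\lambda^\vartheta)\le(1+N_T)T^{-4}\le1$. Hence $\ell(\lambda^\vartheta)\le\ell(\tilde\lambda)+1$. Since $(g_0,\phi)\in\mathcal M_T^2$, inequality~\eqref{eq:lr} has two consequences:
\begin{equation}\label{eq:conf}
(g_0,\phi)\in\widehat\Theta,\qquad\text{and}\qquad\mathcal H(\tilde\lambda)\le2\Lambda_T\ \text{ for the brackets of every }\vartheta\in\widehat\Theta .
\end{equation}

\parhead{Part (a).} By~\eqref{eq:conf}, $\hat\mu\ge g_0(T)\ge\mu$ on $\Omega$. Put $\hat\lambda=N_T/T$. By~\eqref{eq:var} and Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\PP\Big\{(1-\rho)|\hat\lambda-\lb|>\sqrt{\lb/(\alpha T)}\Big\}\le\alpha .
\end{equation}
Outside this event, $(1-\rho)\hat\lambda\le\mu+\{\hat\lambda/(\alpha T)\}^{1/2}$. Indeed, this is trivial if $\hat\lambda\le\lb$, and otherwise we may replace $\lb$ by $\hat\lambda$ under the root. Divide by $\hat\lambda$ and use $\mu\le\hat\mu$ to get the confidence bound. If $N_T=0$, that bound is void.

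\parhead{Part (b).} Let $\delta$ be the right-hand side of~\eqref{eq:oracle}. The constant $C$ will be chosen last. Below, $c>0$ depends only on $\alpha$ and $K$, and not on $C$.

\emph{Good blocks.} Let $M=\lfloor T/L\rfloor$ and $t_j=jL$ for $0\le j<M$. Then $ML\ge T/2$ and $M\ge e^{CQ}\Lambda_T/2$. Put
\[
g_j(s)=\mu+\int_{(-\infty,t_j]}\phi(t_j+s-v)\,N(\dd v),\qquad0<s\le L .
\]
Then $\E\int_0^L(g_j-\mu)=\lb L\,\Xi(L)$. Call block $j$ \emph{good} if $\int_0^L(g_j-\mu)\le(4/\alpha)\lb L\,\Xi(L)$. This event belongs to $\cF_{t_j}$ and has probability at least $1-\alpha/4$. So the number $J$ of good blocks satisfies $\PP(J<M/2)\le\alpha/2$.

On a good block, $\int_0^Lg_j\le K'\mu L$ with $K'=1+4K/\alpha$. If $C\ge40/\alpha$, we also have $\int_0^L(g_j-\mu)\le\delta L/10$.

\emph{One competitor.} Fix $(\tilde g,\tilde\phi)\in\mathcal B_T^2$ with $\tilde g\ge\mu+\delta$ on $(0,T]$. On block $j$, the contribution to $\tilde\lambda$ of the points up to $t_j$ is non-negative and $\cF_{t_j}$-measurable. We absorb it into $\tilde g$. By~\eqref{eq:lap}, $\mu(z+\int u_z)\le Q$. Thus Lemma~\ref{lem:block} applies conditionally on $\cF_{t_j}$ on every good block, with $K'$ in place of $K$. Let $p$ and $d$ be as in that lemma. Since $G(L)\le(1+K)(1-\rho)L$,
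\begin{equation}\label{eq:d}
d\ge cQ^{-1}\big\{(zT_*)^{-1/2}+T_*^{-1}\big\},\qquad\text{so}\qquad\min\{zd^2,d\}\ge cQ^{-2}/T_* .
\end{equation}

Let $Z_j\in[0,1]$ be the fraction of block $j$ on which $\lambda\le23K'Q/z$ and $|\tilde\lambda-\lambda|>d$. Put $p_*=p/320$. By the lemma and the inequality $e^{-x}\le1-x/2$ on $[0,1]$,
\[
\E[e^{-Z_j}\mid\cF_{t_j}]\le\exp\{-\tfrac12p_*\mathbf 1(j\text{ is good})\}.
\]
Hence $\E\exp\{p_*J/2-\sum_jZ_j\}\le1$. For $C$ large, it follows that
\begin{equation}\label{eq:small}
\PP\Big\{\sum_jZ_j\le p_*M/8,\ J\ge M/2\Big\}\le e^{-p_*M/8}\le e^{-\Lambda_T}.
\end{equation}

At the times counted by $Z_j$,
\[
\big(\sqrt{\tilde\lambda}-\sqrt\lambda\big)^2\ge\frac{|\tilde\lambda-\lambda|^2}{4\lambda+2|\tilde\lambda-\lambda|}\ge cQ^{-1}\min\{zd^2,d\}.
\]
So if $\sum_jZ_j>p_*M/8$, then~\eqref{eq:d} gives
\[
\mathcal H(\tilde\lambda)\ge c\,p\,Q^{-3}\,T/T_*=c\,Q^{-3}e^{(C-20K')Q}\Lambda_T>2\Lambda_T
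\]
for $C$ large.

\emph{All competitors.} The event $\{J\ge M/2\}$ does not depend on the competitor. Take a union bound in~\eqref{eq:small} over $\mathcal B_T^2$. Outside an event of probability
\[
\alpha/2+5/T+(\#\mathcal B_T)^2e^{-\Lambda_T}\le\alpha,
\]
the event $\Omega$ holds and every pair with $\tilde g\ge\mu+\delta$ has $\mathcal H(\tilde\lambda)>2\Lambda_T$.

Suppose that some $(g,\psi)\in\widehat\Theta$ had $g(T)\ge\mu+\delta$. Since $g$ is non-increasing, its bracket would satisfy $\tilde g\ge\mu+\delta$ on $(0,T]$. This contradicts~\eqref{eq:conf}. Hence $\mu\le\hat\mu\le\mu+\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

We apply Theorem~\ref{thm:oracle}(b) at level $\alpha/2$, with the constant $2A_1$ in place of $K$. Two choices are available:
\[
z=1/\lb,\quad Q=1,\quad\eta=1;\qquad\text{or}\qquad z=1/\mu,\quad Q=C(1+\theta),\quad\eta=\eps .
\]
The first is admissible by~\eqref{eq:lap} and the second by Proposition~\ref{prop:quiet}. In both, $1/z\le4\eta\beta$. Suppose that $T_*\ge\tau$ and $\beta\eps^2T_*\ge1$, and take
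\[
L=\min\big\{T_*,\ (T_*/(\eta\eps^2))^{1/(2\gamma+1)}\big\}.
\]
Since $\eps^{-2}=\tau^{2\gamma}$, we have $L\ge\tau$. So $\Xi(L)\le2A_1(1-\rho)$ by~\eqref{eq:Xi}. Also $T_*^{-1}\le(\beta\eps^2/T_*)^{1/2}\le(\eta\beta/T_*)^{1/2}$. Inequality~\eqref{eq:oracle} becomes
\[
0\le\frac{\hat\mu-\mu}\beta\le C\Big\{L^{-\gamma}+\sqrt{\frac{\eta\eps^2L}{T_*}}+\sqrt{\frac\eta{\beta T_*}}\Big\}.
\]

Next use~\eqref{eq:cheb} at level $\alpha/2$. By~\eqref{eq:R}, it also gives $\hat\lambda\ge\lb/2$. Since
\[
\rho-\hat\rho=\frac{\hat\mu-\mu}{\hat\lambda}+\frac{(1-\rho)(\lb-\hat\lambda)}{\hat\lambda},
\]
we obtain, with probability at least $1-\alpha$,
\begin{equation}\label{eq:master}
|\hat\rho-\rho|\le C\Big\{\frac1{\sqrt{\beta T}}+\sqrt{\frac\eta{\beta T_*}}+T_*^{-\gamma}+\Big(\frac{\eta\eps^2}{T_*}\Big)^{\gamma/(2\gamma+1)}\Big\}.
\end{equation}
We use the first choice in case (a) and the second in cases (b) and (c). Then $T_*\asymp T/\Lambda_T$, and the two conditions on $T_*$ follow from~\eqref{eq:R} because $k>4$.

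In case (a) we have $\theta\ge1$; for $\gamma<1/2$ this follows from $\beta\ge1$. Put $n_*=T_*/\tau\ge1$. By~\eqref{eq:ident}, each term in~\eqref{eq:master} is at most $\eps n_*^{-\gamma/(2\gamma+1)}$, which is the claimed bound.

In case (b), the choice of $k$ gives $n^{\gamma-1/2}\ge\Lambda_T^\gamma$. Hence
\[
T_*^{-\gamma}\le C\eps(\Lambda_T/n)^\gamma\le C\eps n^{-1/2}\le C(\beta T)^{-1/2}.
\]
If $\eps\le1/\Lambda_T$, the second term of~\eqref{eq:master} is $O((\beta T)^{-1/2})$. Otherwise it is at most $T_*^{-1/2}$. For large $T$ this is smaller than the last term, because $\gamma/(2\gamma+1)<1/3$.

In case (c), $\beta=\theta\le K$. The second and third terms are then $O((\log T)^2(\beta T)^{-1/2})$. \qed

\subsection{The upper bound in the dense phase}

Theorem~\ref{thm:adapt} proves the upper bounds in Theorem~\ref{thm:main}(b) and (c). In case (a) we remove the logarithm by using block dispersion. Take $W=\tau n^{1/(2\gamma+1)}$ and $T'=W\lfloor T/W\rfloor$, and let $N_j$ be the counts in the consecutive blocks of length $W$. Put
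\[
\check\lambda=\frac1{T'}\sum_jN_j,\qquad V_0=\frac1{T'}\sum_j(N_j-W\lb)^2,\qquad
\check V=\frac1{T'}\sum_j(N_j-W\check\lambda)^2=V_0-W(\check\lambda-\lb)^2 .
\]
With $s_j=\mu\E|\cK|^j$, Lemma~4.6 of \cite{HM1} states that
\[
\E V_0=\frac{\Var N_1}W,\qquad\Var V_0\le\frac{2Ws_2^2+s_4}{T'},\qquad\Var\check\lambda\le\frac{s_2}{T'} .
\]
Here $s_2=f(0)\asymp\beta\eps^{-2}$, and $s_4\le C\beta\eps^{-6}$ by~\eqref{eq:fourth}.

For the bias, the envelope gives $|\rho-\widehat\phi(\omega)|\le\int\min\{1,|\omega|/r\}\,\nu(\dd r)\le A_1|\omega|^\gamma$. Hence
\[
0\le1-\frac{f(\omega)}{f(0)}\le\frac{2|\rho-\widehat\phi(\omega)|}{1-\rho}\le\frac{C|\omega|^\gamma}\eps .
\]
Apply~\eqref{eq:var} to the indicator of a block, whose squared Fourier transform is $4\omega^{-2}\sin^2(W\omega/2)$. This gives $|\E V_0/f(0)-1|\le CW^{-\gamma}/\eps$. Since $\theta\ge1$, we conclude that
\[
\E\Big|\frac{\check V}{f(0)}-1\Big|+\E\Big|\frac{\check\lambda}{\lb}-1\Big|
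\le C\Big\{\frac{W^{-\gamma}}\eps+\sqrt{\frac WT}+\frac1{\sqrt{n\theta}}\Big\}\le Cn^{-\gamma/(2\gamma+1)} .
\]
Now $1-\rho=\{\lb/f(0)\}^{1/2}$ and $n$ is large. By Markov's inequality, with probability at least $1-\alpha$, the estimator $1-(\check\lambda/\check V)^{1/2}$ is well defined and lies within $C\eps n^{-\gamma/(2\gamma+1)}$ of $\rho$. By~\eqref{eq:ident}, this is the required bound. \qed

\subsection{The lower bounds}

Let $P_0$ and $P_1$ be the stationary laws of two members of $\Cl$. Evaluate their intensities $\lambda_0$ and $\lambda_1$ on a common path, and put
\[
h=\E_0\big[(\lambda_0(0)-\lambda_1(0))^2/\lambda_1(0)\big].
\]
The next lemma is the coupling argument of \cite[Lemma~4.3]{HM1}. We leave the decay rate $\sigma$ free, since the rate used there is too small near criticality.

\begin{lemma}\label{lem:twopoint}
Assume~\eqref{eq:R} and let $T$ be large. Suppose that $Th\le1/9$, and that
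\[
q:=\int_0^\infty\phi_1(t)e^{\sigma t}\,\dd t\le1-\eps/2\qquad\text{for some }\sigma\ge4T^{-1}\log T .
\]
Then $\cR_T\ge|\rho_0-\rho_1|/2$.
\end{lemma}

\begin{proof}
Let $P'$ agree with $P_0$ up to time $-T$ and have intensity $\lambda_1$ afterwards. By the likelihood formula for point processes \cite{Jacod}, the Kullback--Leibler divergence of $P_0$ from $P'$ on $(-\infty,T]$ equals
\[
\E_0\int_{-T}^T\{\lambda_0\log(\lambda_0/\lambda_1)-\lambda_0+\lambda_1\}\,\dd t\le2Th .
\]
By Pinsker's inequality, the two laws are within $1/3$ in total variation.

Under both $P'$ and $P_1$, the points after $-T$ come from two sources. The first consists of the clusters of immigrants arriving after $-T$, and we couple these identically. The second consists of clusters rooted at the direct offspring of points before $-T$. At time $-T+x$, such roots have mean rate at most $2\beta\bar\Phi_1(x)$. A $\phi_1$-cluster satisfies $\E\sum_{y\in\cK}e^{\sigma y}=(1-q)^{-1}$, and $\int\bar\Phi_1(x)e^{\sigma x}\dd x\le1/\sigma$. So under either law, the expected number of points in $(0,\infty)$ from the second source is at most
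\[
\frac{2\beta e^{-\sigma T}}{(1-q)\sigma}\le\frac4T .
\]
Here we used that $\beta$, $1/\eps$ and $1/\sigma$ are all at most $T$.

The laws of the data under $P_0$ and $P_1$ are thus at total variation distance at most $1/3+8/T<1/2\le1-2\alpha$. If $x<|\rho_0-\rho_1|/2$, the events $\{|\check\rho-\rho_j|\le x\}$, $j=0,1$, are disjoint. They cannot both have probability at least $1-\alpha$ under their respective laws.
\end{proof}

\parhead{The parametric term.} Let $\mu_1=\beta\eps$ and $\phi_1(t)=(1-\eps)e^{-t}$. Put $x=(9\beta T)^{-1/2}$, which is at most $\eps/4$ by~\eqref{eq:R}. Let $(\mu_0,\phi_0)=(1-x)(\mu_1,\phi_1)$. Then $1-\rho_0\in[\eps,5\eps/4]$, and the mean intensity under $P_0$ lies in $[3\beta/4,(1-x)\beta]$. So both pairs belong to the class.

Since $\lambda_0=(1-x)\lambda_1$, we have $h=x^2\E_0\lambda_1(0)\le x^2\beta$. Lemma~\ref{lem:twopoint} applies with $\sigma=\eps/2$, because $\eps T\ge n$. It gives
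\begin{equation}\label{eq:par}
\cR_T\ge c(\beta T)^{-1/2}.
\end{equation}

\parhead{Moving slow mass into the baseline.} Let $\rho_0=1-\eps$, $\mu_0=\beta\eps$, and $\nu_0(\dd r)=\rho_0\gamma r^{\gamma-1}\dd r$ on $(0,1]$. For $0<r_0\le1/\tau$, put
\[
m=\rho_0r_0^\gamma\le\eps,\qquad\nu_1=\nu_0|_{(r_0,1]},\qquad\mu_1=\beta(\eps+m).
\]
Both pairs lie in the class and have mean intensity $\beta$, and $\rho_0-\rho_1=m$. Take $\sigma=(1-\gamma)r_0/2$. Then
\[
\int_0^\infty\phi_1(t)e^{\sigma t}\dd t=\rho_1+\int\frac{\sigma}{r-\sigma}\,\nu_1(\dd r)\le\rho_1+2\sigma\int\frac{\nu_1(\dd r)}r\le\rho_1+\gamma m\le1-\eps .
\]

The function $w=\phi_0-\phi_1$ satisfies $0\le w\le r_0m$ and $\int w=m$. Under $P_0$, the variable $D=\lambda_0(0)-\lambda_1(0)$ is the centred version of $\int_{(-\infty,0)}w(-s)N(\dd s)$. By~\eqref{eq:var} and $\lambda_1\ge\beta\eps$,
\begin{equation}\label{eq:h3}
\E_0D^2\le\beta\eps^{-2}r_0m^2,\qquad h\le r_0m^2/\eps^3,
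\end{equation}
as in \cite[Proposition~4.2]{HM1}. In the dense phase the intensity is rarely small, and we gain a factor $\eps$.

\begin{lemma}\label{lem:dense}
If $K_0$ is large enough, then $h\le Cr_0m^2/\eps^2$ in case (a) of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $h^2\le\E_0D^4\cdot\E_0\lambda_1(0)^{-2}$. We bound the two factors in turn.

\emph{Fourth moment.} By the cluster representation and H\"older's inequality, the fourth cumulant of $D$ is
\[
\mu_0\int\E\Big(\sum_{y\in\cK}w(s-y)\Big)^4\dd s\le\mu_0\,\E|\cK|^4\int w^4\le C\beta\eps^{-6}r_0^3m^4 ,
\]
where $w=0$ on the negative axis. Since $r_0/(\beta\eps^2)\le1/\theta\le1$, this and~\eqref{eq:h3} give $\E_0D^4\le C(\beta\eps^{-2}r_0m^2)^2$. It remains to prove that $\E_0(\beta/\lambda_1(0))^2\le C$.

\emph{Lower tail of the intensity.} For $1\le S\le1/(2r_0)$, let $X_S=\int_{(-\infty,0)}S^{-1}e^{s/S}N(\dd s)$. Its mean is $\beta$. Keeping only the rates in $(1/(2S),1/S]$ shows that $\lambda_1(0)\ge c_1S^{-\gamma}X_S$, with $c_1>0$ depending only on $\gamma$.

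The variable $X_S$ is a Poisson sum of non-negative cluster contributions. Hence $\log\E_0e^{-vX_S}\le-v\beta+\frac12v^2\Var X_S$ for $v\ge0$. Chernoff's bound gives
\begin{equation}\label{eq:left}
P_0\{\lambda_1(0)<\tfrac12c_1\beta S^{-\gamma}\}\le\exp\{-\beta^2/(8\Var X_S)\}.
\end{equation}
Furthermore,
\[
|1-\widehat\phi_0(\omega)|\ge\eps+\int\frac{\omega^2}{r^2+\omega^2}\,\nu_0(\dd r)\ge\eps+\tfrac38\min\{|\omega|,1\}^\gamma .
\]
So by~\eqref{eq:var},
\[
\Var X_S\le C\beta\int_0^\infty\frac{\dd\omega}{(1+S^2\omega^2)(\eps+\min\{\omega,1\}^\gamma)^2}.
\]

\emph{The case $\gamma<1/2$.} Here $\Var X_S\le C\beta S^{2\gamma-1}$. Since $\beta\ge1$, the bound in~\eqref{eq:left} is at most $\exp(-cS^{1-2\gamma})$. Use it for $S=2^j\le1/(2r_0)$. Beyond that range, use the deterministic bound $\lambda_1\ge\beta m\ge c\beta r_0^\gamma$. This gives
\[
\E_0(\beta/\lambda_1(0))^2\le C+C\sum_{j\ge0}2^{2j\gamma}\exp\{-c2^{j(1-2\gamma)}\}\le C .
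\]

\emph{The case $\gamma\ge1/2$.} Take $S=1$. For $\gamma>1/2$, $\Var X_1\le C\beta\eps^{1/\gamma-2}=C\beta^2/\theta$. For $\gamma=1/2$ there is an additional factor $\log(1/\eps)$. In both cases the bound in~\eqref{eq:left} is at most $\eps^2$ once $K_0$ is large. Since $\lambda_1\ge\beta\eps$, we get $\E_0(\beta/\lambda_1(0))^2\le4c_1^{-2}+1$.
\end{proof}

\parhead{End of the proof of Theorem~\ref{thm:main}.} Let $\eta=1$ in case (a), and $\eta=\eps$ in cases (b) and (c). For a small constant $c_2\in(0,1]$, take
\[
r_0=c_2\Big(\frac{\eta\eps^2}T\Big)^{1/(2\gamma+1)}=\frac{c_2}\tau\Big(\frac\eta n\Big)^{1/(2\gamma+1)}\le\frac1\tau .
\]
By~\eqref{eq:h3} and Lemma~\ref{lem:dense}, $Th\le Cc_2^{2\gamma+1}\le1/9$. If $\sigma T\ge4\log T$, Lemma~\ref{lem:twopoint} gives
\begin{equation}\label{eq:np}
\cR_T\ge m/2\ge c(\eta\eps^2/T)^{\gamma/(2\gamma+1)} .
\end{equation}

In case (a), $\sigma T\asymp n^{2\gamma/(2\gamma+1)}$ and $k>(2\gamma+1)/(2\gamma)$. So the condition on $\sigma T$ holds for large $T$, and (a) is proved.

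In cases (b) and (c), if the condition holds, we combine~\eqref{eq:par} and~\eqref{eq:np}. If it fails, then $r_0\le C\log T/T$, and
\[
(\eps^3/T)^{\gamma/(2\gamma+1)}\le C(\log T/T)^\gamma=C\eps(\log T/n)^\gamma .
\]
By~\eqref{eq:R}, \eqref{eq:ident} and $\theta\le K$, the right-hand side is $O((\beta T)^{-1/2})$ in case (b). It is $O((\log T)^{1/2}(\beta T)^{-1/2})$ in case (c). The stated lower bounds then follow from~\eqref{eq:par} alone. \qed

\section{Discussion}\label{sec:discussion}

\parhead{What quiet periods reveal.} On a window of length $\tau$, quiet periods identify the baseline but not the margin \cite{HM2}. On longer windows the mean intensity becomes estimable as well, and their effect on the margin appears. In the intermittent phase they reduce the cost of an unknown kernel by the factor $\eps^{\gamma/(2\gamma+1)}$, up to logarithms. In the dense phase they are too rare to help, and block dispersion cannot be improved in rate. At a fixed event rate, the dividing exponent is $\gamma=1/2$.

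\parhead{Remaining gaps.} We have not decided whether the logarithm in Theorem~\ref{thm:main}(b) is needed when $\gamma$ is known. Nor have we determined the rate inside the transition window, where $\theta$ is unbounded but at most of order $\log(1/\eps)$ for $\gamma>1/2$, or $\log^2(1/\eps)$ for $\gamma=1/2$. Condition~\eqref{eq:R} excludes margins below the resolution of the record. In particular, we give no test whose null hypothesis is an exactly critical process without immigrants \cite{BM2}. Theorem~\ref{thm:oracle} allows event rates that tend to zero, but we prove no matching lower bound for them.

\parhead{Limitations.} The constants in Section~\ref{sec:proofs} and the threshold $\Lambda_T$ were chosen to keep the proofs short, and we have not studied the estimator numerically. The baseline is assumed constant. The confidence bound of Theorem~\ref{thm:oracle}(a) therefore does not protect against apparent criticality caused by time-varying immigration \cite{FS}.

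\end{document}
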